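\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\xn}{X^{[n]}}
\newcommand{\qq}{\mathfrak q}
\newcommand{\af}{\mathfrak a}
\newcommand{\rel}{\mathrm{rel}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\pr}{pr}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Hilbert schemes of topological almost-complex fourfolds]{G\"ottsche's formula and cup products for Hilbert schemes of topological almost-complex fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

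\begin{document}

\begin{abstract}
We construct punctual Hilbert schemes for compact topological four-manifolds whose tangent microbundle has a complex structure. They are smooth manifolds, even when the four-manifold cannot be smoothed. We prove G\"ottsche's formula and Nakajima's relations for them, and we show that their cup products are given by the same universal formulae as for projective surfaces. For Voisin's Hilbert schemes, this removes the symplectic hypothesis from the known description of the cohomology ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this article is to carry G\"ottsche's formula over to four-manifolds with no differentiable structure, and to determine the cup product on the cohomology groups that it counts.

\medskip
For a smooth projective surface $X$, the Hilbert scheme $\xn$ of $n$ points resolves the singularities of the symmetric product through the Hilbert--Chow map $HC\colon\xn\to S^nX$. G\"ottsche \cite{Go} found its Betti numbers. Nakajima \cite{Na} and Grojnowski \cite{Gj} identified $\HH=\bigoplus_nH^*(\xn,\Q)$ with a Fock space. The cup product is described in \cite{Le,LQW,LS}, and explicit formulae were recently completed in \cite{LSh}. For integral cohomology, which we do not consider, see \cite{To}.

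\medskip
The additive results were extended to all complex surfaces by de Cataldo and Migliorini \cite{dCM}. Voisin \cite{Vo} defined $\xn$ for a smooth compact almost-complex fourfold, and Grivaux \cite{Gr1} proved G\"ottsche's formula and Nakajima's relations in that generality. In \cite{Gr2} he determined the cohomology ring when $X$ is symplectic. All these works use a differentiable structure on $X$.

\medskip
A \emph{topological almost-complex fourfold} is a compact topological four-manifold $X$ without boundary, together with a complex vector bundle $E$ of rank two and an isomorphism of microbundles from $E$ to the tangent microbundle $\tau X$. These data are taken up to homotopy. They orient $X$, and we write $c_i=c_i(E)$. Unless stated otherwise, $X$ is connected.

Such a fourfold need not be smoothable. Consider the simply connected manifold with intersection form $E_8\oplus\langle1\rangle$ and zero Kirby--Siebenmann invariant \cite{FQ}. It is almost-complex by Proposition \ref{range}, applied to seven times the generator of $\langle 1\rangle$. By Donaldson's theorem \cite{Do} it has no smooth structure.

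\begin{mainthm}\label{A}
To every topological almost-complex fourfold $X$ and every $n\ge2$ one can associate a compact oriented smooth manifold $\xn$ of dimension $4n$ and a continuous map $HC\colon\xn\to S^nX$, with the following properties.
\begin{enumerate}
\item[(i)] There is a proper map $q\colon\xn\times\R\to S^nX\times\R$ which is locally equivalent, over its target, to $(\C^2)^{[n]}\times\R\to S^n\C^2\times\R$. For every open set $O\subseteq S^nX$, the spaces $HC^{-1}(O)$ and $q^{-1}(O\times\R)$ are homotopy equivalent.
\item[(ii)] The diffeomorphism type of $\xn$ does not depend on the choices made in the construction.
\item[(iii)] If $X$ comes from a smooth almost-complex fourfold, $\xn$ is homeomorphic to Voisin's Hilbert scheme. If $X$ comes from a complex surface, $\xn$ is diffeomorphic to the Douady space.
\end{enumerate}
\end{mainthm}

There is no hypothesis on the fundamental group. We put $X^{[0]}=\mathrm{pt}$ and $X^{[1]}=X$. The next statement extends the two main theorems of \cite{Gr1}.

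\begin{mainthm}\label{B}
For every topological almost-complex fourfold $X$,
\[
\sum_{n,i}b_i(\xn)\,t^iz^n=\prod_{m\ge1}
\frac{\bigl[(1+t^{2m-1}z^m)(1+t^{2m+1}z^m)\bigr]^{b_1(X)}}
{(1-t^{2m-2}z^m)(1-t^{2m}z^m)^{b_2(X)}(1-t^{2m+2}z^m)}.
\]
Moreover, $\HH$ is the Fock space of a family of operators $\qq_i(\alpha)$, with $i\in\Z$ and $\alpha\in H^*(X,\Q)$, which are Nakajima's operators when $X$ is projective. For $i>0$, the operator $(-1)^i\qq_{-i}(\alpha)$ is adjoint to $\qq_i(\alpha)$ for the Poincar\'e pairing, and
\[
[\qq_i(\alpha),\qq_j(\beta)]=i\,\delta_{i+j,0}\Bigl(\int_X\alpha\beta\Bigr)\id .
\]
\end{mainthm}

For a partition $\lambda=(\lambda_1,\dots,\lambda_\ell)$ of $n$, put $\qq_\lambda(a_1,\dots,a_\ell)=\qq_{\lambda_1}(a_1)\cdots\qq_{\lambda_\ell}(a_\ell)\cdot1$. These classes span $H^*(\xn,\Q)$. Fix integers $d_1,\dots,d_N\ge0$, and consider classes $a_i\in H^{d_i}(X,\Q)$, with $a_i=1$ when $d_i=0$. The \emph{characteristic numbers} of $(X,a)$ are the integrals over $X$ of the monomials of degree four in $c_1$, $c_2$ and the $a_i$ of positive degree.

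\begin{mainthm}\label{C}
Fix partitions $\lambda^1,\dots,\lambda^r$ of $n$ with $N$ parts in all, degrees $d_1,\dots,d_N$, and a monomial $p_I$ in the Pontryagin classes. For all topological almost-complex fourfolds $X$, the number
\begin{equation}\label{T}
\int_{\xn}p_I(\xn)\;\qq_{\lambda^1}(a_1,\dots)\cdots\qq_{\lambda^r}(\dots,a_N)
\end{equation}
is given by one and the same polynomial in the characteristic numbers of $(X,a)$. This polynomial is determined by the case of (possibly disconnected) projective surfaces. Consequently:
\begin{enumerate}
\item[(i)] the ring $H^*(\xn,\Q)$ is obtained from the ring $H^*(X,\Q)$, the linear form $\int_X$ and the class $c_1$ by the formulae of the projective case;
\item[(ii)] if $c_1$ is a torsion class, $H^*(\xn,\Q)$ is the ring which Lehn and Sorger \cite{LS} associate with $H^*(X,\Q)$.
\end{enumerate}
\end{mainthm}

Assertions (i) and (ii), the second being a form of Ruan's crepant resolution conjecture, were proved in \cite{Gr2} for symplectic fourfolds. They are new already for smooth almost-complex fourfolds.

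\medskip
The construction starts from the remark that the fixed sets of the symmetric group in $X^n\times\R$ have dimension at least five. The equivariant smoothing theory of Lashof and Rothenberg \cite{LR} therefore applies to this manifold. We resolve its quotient, and remove the factor $\R$ with Quinn's controlled theorems \cite{Q}. Proposition \ref{range} shows that the resolution exists \emph{exactly} when $X$ is almost-complex. Two points are not settled here. For non-smoothable $X$, we obtain the standard local model of the Hilbert--Chow map only after multiplying by $\R$. For smooth non-integrable $X$, we compare our manifold with Voisin's only up to homeomorphism.

The resolution adapts Voisin's use of retractions onto strata; similar straightenings appear for normally complex orbifolds in \cite{BX}. Knudsen and Kupers \cite{KK} showed that embedding calculus, another construction based on configurations of points, sees a four-manifold only through the vector bundle structure on its tangent microbundle. Theorem \ref{C} is proved by the fixed-point method of Conner and Floyd \cite{CF}, and its formulation is modelled on \cite{EGL}.

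\section{Hilbert resolutions}

\subsection{Straight atlases}
Fix $n\ge2$, and let $G=\mathfrak S_n$ act on $P=(\C^2)^n\times\R^k$ by permuting the factors $\C^2$. Every stabilizer is a Young subgroup $H=\prod_{b\in\pi}\mathfrak S_b$, where $\pi$ is a partition of $\{1,\dots,n\}$ into blocks. Let $\rho_b\subset\R^b$ be the subspace of vectors with zero sum. Then
\[
P=P^H\oplus N_H,\qquad N_H=\bigoplus_{b\in\pi}\C^2\otimes\rho_b ,
\]
and the group $L_H=\prod_{|b|\ge2}GL_2(\C)$ acts on $N_H$.

Let $\widetilde N_H$ be the product, over the blocks, of the manifolds of subschemes of $\C^2$ of length $|b|$ with barycentre $0$. It also carries an action of $L_H$. Near the image of a point with stabilizer $H$, the map $(\C^2)^{[n]}\times\R^k\to P/G$ is identified with $P^H\times\widetilde N_H\to P^H\times N_H/H$.

\begin{definition}
An equivariant diffeomorphism between invariant open subsets of $P$ is \emph{straight} if, near each point, it has the form
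\begin{equation}\label{straight}
(u,v)\longmapsto\bigl(a(u),A(u)v\bigr),\qquad u\in P^H,\ v\in N_H,\ A(u)\in L_H,
\end{equation}
where $H$ is the stabilizer of the point. A \emph{straight atlas} on a $G$-manifold is an atlas of equivariant charts with values in $P$ whose transition maps are straight.
\end{definition}

A map of the form \eqref{straight} has the required form at the neighbouring points too. Indeed, for a Young subgroup $H'\subseteq H$, the group $L_H$ preserves the decomposition $N_H=N_H^{H'}\oplus N_{H'}$ and acts on $N_{H'}$ through $L_{H'}$.

The map \eqref{straight} lifts to the diffeomorphism $(u,\xi)\mapsto(a(u),A(u)\xi)$ of Hilbert schemes. This continuous lift is unique, because reduced subschemes are dense. Hence a straight atlas on $V$ glues the local models into a smooth manifold with a proper map
\[
q\colon\Res(V)\longrightarrow V/G ,
\]
which we call the \emph{Hilbert resolution}. A $G$-invariant orientation of $V$ orients $\Res(V)$.

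A smooth $G$-manifold $V$ is \emph{of Hilbert type} if each stabilizer $G_x$ is a Young subgroup and $T_xV\simeq P$ as a representation of $G_x$. By the slice theorem, this means that $V$ has smooth equivariant charts with values in $P$. For a transposition $(ij)$, let $\nu_{ij}$ be the $(-1)$-eigenbundle of $(ij)$ in $TV|_{V^{(ij)}}$. It has rank four.

\begin{definition}
A \emph{normal structure} on $V$ is a $G$-invariant family $J$ of complex structures on the bundles $\nu_{ij}$.
\end{definition}

For a Young subgroup $H$, the normal bundle of $V^H$ is $\bigoplus_{|b|\ge2}E_b\otimes\rho_b$, where $E_b=\Hom_H(\rho_b,TV)$. For distinct $i,j\in b$ we have $\nu_{ij}|_{V^H}=E_b\otimes\R(e_i-e_j)$. Thus $J$ makes $E_b$ a complex bundle of rank two, independently of $i$ and $j$. Straight maps preserve the standard normal structure of $P$, so a straight atlas induces a normal structure.

\subsection{Existence of straight atlases}

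\begin{lemma}\label{ext}
Let $V$ be of Hilbert type, with a normal structure $J$. Let $C\subseteq V$ be closed and invariant, and suppose that a smooth straight atlas inducing $J$ is given near $C$. Then $V$ has a smooth straight atlas which agrees with the given one near $C$, and whose normal structure is homotopic to $J$ relative to $C$.
\end{lemma}

\begin{proof}
Let $V_m$ be the closed set of points whose stabilizer has at most $m$ blocks. Assume by induction that, after a homotopy of $J$, we have an atlas inducing $J$ on an invariant open set $O\supseteq C\cup V_{m-1}$. Choose an invariant open set $O'$ with $C\cup V_{m-1}\subseteq O'$ and $\overline{O'}\subseteq O$. Let $\mathcal N$ be the normal bundle of the submanifold $S=V_m\setminus V_{m-1}$.

By \eqref{straight}, the maps $(u,v)\mapsto u+v$ in the various charts define a single germ $e_0\colon\mathcal N\to V$ of equivariant tubular neighbourhood along $S\cap O$. There is an equivariant tubular neighbourhood $e$ of $S$ equal to $e_0$ near $S\cap\overline{O'}$. To obtain it, embed $V$ in a representation, combine $e_0$ with any equivariant tubular neighbourhood by an invariant cut-off function on $S$, and retract onto $V$. The derivative along the zero section remains the identity.

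Charts of $S$ and complex frames of the bundles $E_b$ give, through $e$, a straight atlas on a neighbourhood $U$ of $S$. It is compatible with the old atlas near $S\cap\overline{O'}$. The points of $U\cap\overline{O'}$ where compatibility fails form a closed subset of $U$ disjoint from $S$; we remove them from $U$. This yields an atlas on $O'\cup U$.

Its normal structure $J'$ equals $J$ on $O'\cup S$. Put $g_s=1-s(1+J'J)/2$. Then $g_1J=J'g_1$, and $g_s=1$ wherever $J=J'$. So $g_s$ is invertible for all $s\in[0,1]$ on a neighbourhood of $C\cup V_m$. Take an invariant cut-off function $\chi$ supported there and equal to $1$ near $C\cup V_m$. Replacing $J$ by the homotopic structure $g_\chi Jg_\chi^{-1}$ completes the induction step.
\end{proof}

\subsection{Comparison with Voisin's construction}
Let $(X,J)$ be a smooth compact almost-complex fourfold, and let $Z\subset X^n\times X$ be the set of pairs $(x,p)$ such that $p$ is one of the $x_i$. We recall the description of Voisin's space given in \cite{Gr1}. One chooses integrable structures $J^{\rel}_x$ on the fibres of a neighbourhood of $Z$, smooth and symmetric in $x$, and uniformly close to $J$. Then $\xn_{J^{\rel}}$ is the space of pairs $(x,\xi)$, where $x\in S^nX$ and $\xi$ is a subscheme for $J^{\rel}_x$ with cycle $x$. Its homeomorphism type does not depend on $J^{\rel}$ \cite{Gr1}.

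\begin{proposition}\label{voisin}
There are a smooth straight atlas on $X^n$, with normal structure homotopic to the one given by $J$, and a choice of $J^{\rel}$ such that $\Res(X^n)$ is homeomorphic to $\xn_{J^{\rel}}$ over $S^nX$. If $J$ is integrable, one can take $J^{\rel}=J$, and the homeomorphism is a diffeomorphism onto the Douady space.
\end{proposition}

\begin{proof}
We consider germs along $Z$ of smooth symmetric families $\af_x$ of complex affine structures on the fibres of a neighbourhood of $Z$. Let $x^0\in X^n$, and let $S$ be the set of points with the same blocks as $x^0$. For $y\in S$ near $x^0$, choose affine charts $\phi_{y,b}$ of $\af_y$, centred at the point $y_b$ of the block $b$ and smooth in $y$. For $x$ near $x^0$, the equations
\[
\sum_{i\in b}\phi_{y,b}(x_i)=0\qquad\text{for all }b
\]
have a unique solution $y=r(x)$ near $x^0$, by the implicit function theorem. Call the family \emph{barycentric} if $\af_x=\af_{r(x)}$ near every $x^0$.

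Suppose that $\af_y$ is given only for $y\in S$, and define $\af_x=\af_{r(x)}$ near $S$. This family is barycentric at the points with finer blocks as well. To see it, let $y=r(x)$, and let $z$ consist of the barycentres for $\af_y$ of the finer blocks of $x$. Associativity of barycentres gives $r(z)=y$, so $\af_z=\af_y=\af_x$. Hence $z$ is the image of $x$ under the retraction of the finer stratum.

A germ of complex affine structure at $p$ amounts to a complex structure $j$ on $T_pX$ and a germ $\kappa\colon(X,p)\to(T_pX,0)$ tangent to the identity. The germs $\kappa$ form a convex set, and so do the holomorphic ones if $J$ is integrable. The structures $j$ near $J(p)$ are identified by the Cayley transform with a ball in a vector space. Families $\af_y$ can therefore be extended over a stratum by invariant partitions of unity, with $j$ staying close to $J$. Extending and gluing stratum by stratum, as in Lemma \ref{ext}, gives a barycentric family on $X^n$. Its underlying complex structures $J_x^{\rel}$ are as close to $J$ as we wish, and can be taken equal to $J$ in the integrable case.

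Let $\alpha$ be a chart of $S$ with values in $P^H$. We use the charts
\[
x\longmapsto\bigl(\alpha(r(x)),\ (\phi_{r(x),b}(x_i))_{b,\ i\in b}\bigr)\in P^H\oplus N_H .
\]
Two such charts at the same point differ by a map \eqref{straight}. By the preceding discussion of barycentres, such a chart is again of this kind at each neighbouring point. So the atlas is straight. Its normal structure on $\nu_{ij}$ at $x$ is $J^{\rel}_x(x_i)$, which is close, hence homotopic, to $J(x_i)$.

In these charts, send $(\alpha(y),(\xi_b))$ to the union of the subschemes $\phi_{y,b}^{-1}(\xi_b)$. If $x$ is its cycle, then $r(x)=y$, so this is a subscheme for $J^{\rel}_y=J^{\rel}_x$. These local homeomorphisms agree on reduced subschemes, and thus glue. In the integrable case they are smooth. So are their inverses: $y$ is obtained from a subscheme $\xi$ by solving the smooth equations $\operatorname{tr}(\phi_{y,b}\mid\mathcal O_\xi)=0$, one for each cluster of $\xi$, and the implicit function theorem applies.
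\end{proof}

\section{The Hilbert scheme of a topological fourfold}

\subsection{Equivariant smoothing}
Let $X$ be a topological almost-complex fourfold. In this section $V=X^n\times\R$, $B=S^nX$, and $t$ is the last coordinate. The action of $G$ on $V$ is locally linear, and its fixed sets have dimensions $4m+1\ge5$.

A \emph{reduction} of the tangent $G$-microbundle of $V$ is an equivariant microbundle isomorphism from a $G$-vector bundle to it. A $G$-smoothing has a tangent reduction, given by the exponential map of an invariant metric. We use the existence theorem of equivariant smoothing theory in its relative form.

\begin{theorem}[Lashof--Rothenberg \cite{LR}, see also \cite{La}]\label{LR}
Let a finite group act locally linearly on a manifold without boundary, with no fixed set of a subgroup having a component of dimension four. Suppose given an equivariant smoothing near a closed invariant set $C$, and a reduction which is its tangent reduction near $C$. Then there is an equivariant smoothing of the whole manifold, equal to the given one near $C$, whose tangent reduction is homotopic to the given reduction relative to $C$.
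\end{theorem}

The case $C\ne\emptyset$ is needed only for the independence of choices in Theorem \ref{A}.

A \emph{formal structure} on $V$ is a reduction together with invariant complex structures on the $(-1)$-eigenbundles of the transpositions over their fixed sets. A straight atlas determines a formal structure. So does $E$, by means of the bundle $\bigoplus_i\pr_i^*E\oplus\R$. We call a straight atlas \emph{admissible} if these two formal structures are homotopic.

\begin{proposition}\label{adm}
Admissible atlases exist. Given two of them, there is a straight atlas on $V$ equal to the first for $t<-1$ and to the second for $t>1$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{LR} to the reduction defined by $E$. The resulting smoothing has the tangent representations of $P$, with $k=1$, so it is of Hilbert type. Transport the complex structures along the homotopy of reductions, approximate them by smooth ones, and apply Lemma \ref{ext}.

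For the second assertion, run a homotopy between the two formal structures as $t$ goes from $-1/2$ to $1/2$. This gives a formal structure on $V$. Repeat the argument relative to $C=\{|t|\ge1\}$.
\end{proof}

\subsection{Removing the factor $\R$}
Fix any straight atlas on $V$. Write $M=\Res(V)$ and $q=(p,t)\colon M\to B\times\R$. For an open set $O\subseteq B$ and a nonempty open interval $I$, put $M(O,I)=q^{-1}(O\times I)$. We fix a metric on the compact, locally contractible space $B$.

\begin{lemma}\label{prod}
The map $M(O,I)\to O$ is bijective on components and on fundamental groups. For $I\subseteq I'$, the inclusion $M(O,I)\subseteq M(O,I')$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
The fibre of $(\C^2)^{[m]}\to S^m\C^2$ over the origin is homotopy equivalent to $(\C^2)^{[m]}$, by scaling. The latter is smooth, connected and contains a Zariski open affine space, so it is simply connected. The fibres of the proper map $q$ are products of such fibres, hence simply connected projective varieties. Smale's Vietoris theorem \cite{Sm} gives the first assertion.

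Let $\mathcal L$ be a local system on $O$. The map $q$ is a fibre bundle over each stratum, and each line $\{x\}\times\R$ lies in one stratum. So the sheaves $R^jq_*p^*\mathcal L$ are locally constant on these lines. They are therefore pulled back from $O$, and have the same cohomology on $O\times I$ and $O\times I'$ \cite[2.7.8]{KS}. By the Leray spectral sequence, the inclusion is an isomorphism on cohomology with all local coefficients. It is also an isomorphism on $\pi_0$ and $\pi_1$, hence a homotopy equivalence.
\end{proof}

Given $p\colon W\to B$, an \emph{$\varepsilon$-homotopy} in $W$ is a homotopy whose tracks have images of diameter less than $\varepsilon$ in $B$.

\begin{lemma}\label{comp}
Let $A\subseteq W$ be such that $A\cap p^{-1}(O)\to p^{-1}(O)$ is a weak equivalence for all open $O\subseteq B$. For every $\varepsilon>0$, every map $f\colon(K,K_0)\to(W,A)$ from a finite-dimensional polyhedral pair is $\varepsilon$-homotopic, relative to $K_0$, to a map into $A$.
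\end{lemma}

\begin{proof}
Subdivide $K$ so that $pf(\sigma)$ has diameter less than $\varepsilon/3$ for each simplex $\sigma$. Let $O_\sigma$ be the $\varepsilon/3$-neighbourhood of $pf(\sigma)$. It contains $O_{\sigma'}$ for each face $\sigma'$ of $\sigma$. By induction on the skeleta, the hypothesis allows us to construct the homotopy on $\sigma$ inside $p^{-1}(O_\sigma)$.
\end{proof}

We recall Quinn's terminology for a map $p\colon W\to B$ with $B$ compact. A neighbourhood of the end is an open set with compact complement. The end is \emph{onto} if every such neighbourhood maps onto $B$. It is \emph{$1$-LC} if, for every neighbourhood $U$ of the end and every neighbourhood $O$ of a point of $B$, there are smaller ones $U'$, $O'$ such that maps from $S^0$ and $S^1$ to $U'\cap p^{-1}(O')$ are null-homotopic in $U\cap p^{-1}(O)$. It is \emph{tame} if, for all $U$ and $\varepsilon$, the identity of $W$ is $\varepsilon$-homotopic, relative to $W\setminus U$, to a map into a compact set.

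\begin{theorem}[Quinn {\cite[1.4 and 2.7]{Q}}]\label{quinn}
Let $B$ be a compact, locally contractible metric space. Let $W$ be a smooth manifold of dimension at least six, and $p\colon W\to B$ a continuous map.
\begin{enumerate}
\item[(i)] Suppose that $\partial W$ is compact and that the end is onto, $1$-LC and tame. Then $W$ can be completed, by adding boundary components, to a compact smooth manifold to which $p$ extends continuously.
\item[(ii)] Suppose that $W$ is a compact cobordism which, for every $\delta>0$, retracts by a $\delta$-deformation onto each of its two boundaries. Suppose also that $p$ is $(\delta,1)$-connected for every $\delta$: any map from a relative $2$-complex to $B$, lifted to $W$ on the subcomplex, has a lift up to $\delta$ extending the given one. Then $W$ is diffeomorphic to a product.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{slice}
The manifold $M$ is the interior of a compact smooth cobordism $\overline M$, with boundaries $N_-$ at $t=-\infty$ and $N_+$ at $t=+\infty$, to which $p$ extends. For any such completion and any open $O\subseteq B$, the inclusions $N_\pm\cap p^{-1}(O)\subseteq p^{-1}(O)$ are homotopy equivalences, and $\overline M\simeq N_-\times[0,1]$.
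\end{proposition}

\begin{proof}
Cut $M$ along a regular level of a smooth approximation of $t$, and consider the upper part; the lower part is treated in the same way. Its dimension is $4n+1\ge9$. The end is onto because $q$ is surjective. It is $1$-LC by Lemma \ref{prod} and the local contractibility of $B$.

For tameness, take a large number $a$ and a submanifold with boundary $K$, closed in $M$, with $\{t\ge a+2\}\subseteq K\subseteq\{t>a+1\}$ and $\partial K\subseteq\{t<a+3\}$. By Lemma \ref{prod}, Lemma \ref{comp} applies to $M(B,(a,a+3))\subseteq M(B,(a,\infty))$. It deforms $K$ into $\{t<a+3\}$ by an $\varepsilon$-homotopy fixing $\partial K$. Extend this homotopy by the identity. Theorem \ref{quinn}(i) now gives $\overline M$, and $t$ extends with the values $\pm\infty$ on $N_\pm$.

Consider a map from a disc to $p^{-1}(O)\subseteq\overline M$ sending the boundary to $N_+$. Its image lies over an open set $O'$ with $\overline{O'}\subseteq O$. A manifold with boundary is homotopy equivalent to its interior. So by Lemma \ref{prod} the disc can be deformed, relative to its boundary, into $p^{-1}(O')\cap\{t>a\}$, for any $a$. For large $a$, this set lies in a thin collar of $N_+$, and pushing along the collar stays over $O$. The relative homotopy groups therefore vanish. The same holds for $N_-$.

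By Lemma \ref{comp}, $\overline M$ retracts onto $N_\pm$ by $\delta$-deformations for all $\delta$. The maps $p^{-1}(O)\to O$ are bijective on $\pi_0$ and $\pi_1$, by Lemma \ref{prod}. This gives $(\delta,1)$-connectedness: subdivide the $2$-complex finely, then lift vertices, edges and faces over small open sets, using that small loops of $B$ bound small discs. We conclude by Theorem \ref{quinn}(ii).
\end{proof}

\begin{definition}
Choose an admissible atlas on $X^n\times\R$ and a completion $\overline M$. We put $\xn=N_+$ and $HC=p|_{N_+}$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{A}]
Assertion (i) follows from Proposition \ref{slice}.

Take two admissible atlases, each with a completion. The atlas given by Proposition \ref{adm} has a resolution whose lower end is that of the first and whose upper end is that of the second. Complete these ends as they were completed before. By Proposition \ref{slice}, the manifold $N_-$ of the first choice is diffeomorphic to the manifold $N_+$ of the second. Since the two choices are arbitrary, (ii) follows.

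If $X$ is smooth, the product with $\R$ of the atlas of Proposition \ref{voisin} is admissible. Its resolution is $\Res(X^n)\times\R$, which has an evident completion. This proves (iii).
\end{proof}

\subsection{The range of the construction}

\begin{proposition}\label{range}
Let $X$ be a compact connected topological four-manifold without boundary, and let $n\ge2$. The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ has a topological almost-complex structure.
\item[(ii)] $X^n\times\R$ has a straight atlas.
\item[(iii)] The Kirby--Siebenmann invariant $\ks(X)$ vanishes and, for some orientation of $X$, there is a class $c\in H^2(X,\Z)$ with $c\equiv w_2(X)$ modulo $2$ and $c^2=2\chi(X)+3\sigma(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Proposition \ref{adm} shows that (i) implies (ii).

Assume (ii). The fixed set $V^G=X\times\R$ is smooth, so $\ks(X)=0$. Let $F$ be the complex bundle obtained by restricting $\nu_{12}$ to $X\times\{0\}$. The submanifold $V^{(12)}$ also has a normal microbundle whose restriction is $\tau X$. Orientations, Stiefel--Whitney classes and Euler classes of the two normal bundles are determined by the cohomology of the pair $(V,V\setminus V^{(12)})$, through the Thom class. So $F$ orients $X$, and $c_1(F)\equiv w_2(X)$, $c_2(F)=\chi(X)$. Restricting $\tau V$ to $X\times\{0\}$ gives
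\[
(\tau X)^{\oplus n}\oplus\R\simeq\tau X\oplus\R\oplus F^{\oplus(n-1)} .
\]
Hence $p_1(F)=p_1(X)=3\sigma(X)$ rationally. Then $c=c_1(F)$ satisfies $c^2=2c_2(F)+p_1(F)=2\chi(X)+3\sigma(X)$.

Assume (iii). Since $\ks(X)=0$, the microbundle $\tau X$ comes from a vector bundle \cite[8.7A]{FQ}, with Euler number $\chi(X)$ and Pontryagin number $3\sigma(X)$. The class $c$ provides a complex structure on it, by the criterion of Wu and Hirzebruch--Hopf \cite{HH}.
\end{proof}

\section{G\"ottsche's formula}

Let $V$ be any $G$-manifold with a straight atlas. For a partition $\lambda$ of $n$ with $\ell=\ell(\lambda)$ parts, fix a Young subgroup with blocks of sizes $\lambda_1,\dots,\lambda_\ell$. Let $V^\lambda$ be its fixed set and $G_\lambda$ its normalizer. The map $\iota_\lambda\colon V^\lambda/G_\lambda\to V/G$ is finite. Its image is the closure of a stratum $S_\lambda$, over which it is a homeomorphism. Put
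\[
\mathcal K=\bigoplus_\lambda\iota_{\lambda*}\Q\,[-2(n-\ell(\lambda))].
\]
For $y\in S_\lambda$, only the summand $\lambda$ contributes to the stalk of $\mathcal K$ in degree $2(n-\ell)$, and this stalk is $\Q$. The fibre $q^{-1}(y)$ is an irreducible projective variety of dimension $n-\ell$ by Brian\c con's theorem \cite{Br}. Straight maps preserve its complex orientation.

\begin{proposition}\label{dec}
There is a unique isomorphism $\mathcal K\simeq Rq_*\Q$ in the derived category of $V/G$ which, for all $\lambda$ and $y\in S_\lambda$, sends $1$ to the class of integral $1$ in $H^{2(n-\ell)}(q^{-1}(y),\Q)$.
\end{proposition}

\begin{proof}
On $S^n\C^2$, an isomorphism exists by \cite{GS}. There, the summands of $\mathcal K[2n]$ are the intersection complexes of the closures of the distinct strata. Over any open set, $\mathcal K$ thus has no self-extensions of negative degree, and an endomorphism of $\mathcal K$ amounts to a locally constant function on each stratum. The same is true locally on $S^n\C^2\times\R^k$, by pull-back.

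It follows that normalized isomorphisms exist locally on $V/G$ and are unique. As the local extension groups of negative degree vanish, morphisms from $\mathcal K$ to $Rq_*\Q$ form a sheaf \cite[3.2.2]{BBD}. So the local isomorphisms glue.
\end{proof}

Averaging over $G_\lambda$ and applying this isomorphism, we obtain maps
\[
\Gamma_\lambda\colon H^*(V^\lambda,\Q)\longrightarrow H^{*+2(n-\ell)}(\Res(V),\Q).
\]
By uniqueness, they commute with restriction to invariant open sets and with products by $\R$.

Suppose that $V=X^n$ for a projective surface $X$, so that $V^\lambda=X^\ell$. Nakajima's class $\qq_\lambda(a_1,\dots,a_\ell)$ is the image of $a_1\otimes\dots\otimes a_\ell$ under the correspondence $\{(x,\xi):HC(\xi)=\sum\lambda_ix_i\}$, and this correspondence induces the embedding of the summand $\lambda$ in $RHC_*\Q$, up to a nonzero scalar \cite{dCM}. The scalar is computed near a point of $S_\lambda$, so it depends only on $\lambda$. We multiply $\Gamma_\lambda$ by it once and for all. For a topological almost-complex fourfold we then \emph{define}
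\[
\qq_\lambda(a_1,\dots,a_\ell)=\Gamma_\lambda(a_1\otimes\dots\otimes a_\ell)\in H^*(\Res(X^n\times\R),\Q)=H^*(\xn,\Q).
\]

\begin{proof}[Proof of the formula in Theorem \ref{B}]
If $\lambda$ has $m_j$ parts equal to $j$, then $(X^n\times\R)^\lambda/G_\lambda=\prod_jS^{m_j}X\times\R$. By Proposition \ref{dec},
\[
H^*(\xn,\Q)\simeq\bigoplus_\lambda H^{*-2(n-\ell(\lambda))}\Bigl(\prod_jS^{m_j}X,\Q\Bigr).
\]
The rational cohomology of $S^mX$ is the graded symmetric power of $H^*(X,\Q)$. So the classes $\qq_\lambda$ identify $\HH$ with the free graded-commutative algebra on one copy of $H^*(X,\Q)$ for each $j\ge1$, placed in weight $j$ and shifted by $2j-2$. Since $X$ is connected and oriented, $b_0=b_4=1$ and $b_3=b_1$. The Poincar\'e series of this algebra is the stated product.
\end{proof}

For $j>0$, we define $\qq_j(\alpha)$ as multiplication by the copy of $\alpha$ of weight $j$ in this algebra. We define $\qq_{-j}(\alpha)$ as $(-1)^j$ times its graded adjoint for the Poincar\'e pairing, and put $\qq_0=0$. For projective surfaces these are the usual operators, with the conventions of \cite{Le}.

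\section{Cup products and Nakajima operators}

In this section $X$ may be disconnected; the preceding constructions apply without change. Fix the data of Theorem \ref{C}. Let $K$ be the product of the Eilenberg--MacLane spaces $K(\Q,d_i)$ for $d_i>0$. It carries tautological classes $\alpha_i$, and we put $\alpha_i=1$ for $d_i=0$.

\subsection{A bordism group}
Consider closed $G$-manifolds $V$ of Hilbert type and dimension $4n$, with an invariant orientation, a normal structure and an equivariant map $f\colon V\to K^n$. Bordisms are compact manifolds of dimension $4n+1$ with the same structures, of product form near the boundary. Let $\Omega$ be the resulting group.

Let $H$ be a Young subgroup with set of blocks $\pi$. The closed manifold $V^H$ is oriented, since its normal bundle is complex. It carries the bundles $E_b$ and maps to $(K^n)^H=K^\pi$. A \emph{fixed-point number} of $V$ is the integral over some $V^H$ of a product of Pontryagin classes of $V^H$, Chern classes of the $E_b$, and a class pulled back from $K^\pi$. These numbers are bordism invariants, and they span a finite-dimensional space of linear forms on $\Omega\otimes\Q$.

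\begin{lemma}\label{bord}
If all the fixed-point numbers of $V$ vanish, then $V$ has finite order in $\Omega$.
\end{lemma}

\begin{proof}
Among the Young subgroups with $V^H\ne\emptyset$, choose $H$ with as few blocks as possible. Every point of $V^H$ has stabilizer $H$. So the group $W=N_G(H)/H$ acts freely on $V^H$, preserving the orientation and permuting the bundles $E_b$. These bundles and the map $f$ are classified by a map
\[
V^H/W\longrightarrow EW\times_W\Bigl(K^\pi\times\prod_{|b|\ge2}BU(2)\Bigr).
\]
The rational cohomology of the target consists of the $W$-invariant classes of the product in brackets. Hence all the Pontryagin numbers of this map vanish, and some multiple of it bounds \cite{CF}.

We thus obtain an oriented free $W$-manifold $F$, with boundary $m$ copies of $V^H$ for some $m\ge1$, over which the bundles $E_b$ and the map to $K^\pi$ extend equivariantly. Let $D$ be the disc bundle of $\bigoplus_bE_b\otimes\rho_b$ over $F$. The manifold $G\times_{N_G(H)}D$ is of Hilbert type. It has a normal structure given by the $E_b$, and an equivariant map to $K^n$ through the projection onto $F$.

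On a small tubular neighbourhood of $G\cdot V^H$, we may assume after a homotopy that the normal structure of $V$ is this linear one and that $f$ factors through the projection. Attach $G\times_{N_G(H)}D$ to $mV\times[0,1]$ along these tubular neighbourhoods in $mV\times\{1\}$, and round the corners. This is a bordism from $mV$ to a manifold $V'$ in which $H$ has no fixed point. The stabilizers of the new points have more blocks than $H$.

The fixed-point numbers of $V'$ vanish, by bordism invariance. We can therefore repeat the operation. After finitely many steps, the last one with $H=\{1\}$, we reach the empty manifold.
\end{proof}

Given $V$ as above, choose by Lemma \ref{ext} a straight atlas whose normal structure is homotopic to the given one. The fixed set $V^\lambda$ maps to $K^{\ell(\lambda)}$, so we can define
\[
T(V)=\int_{\Res(V)}p_I\;\Gamma_{\lambda^1}\bigl(f^*(\alpha_1\otimes\cdots)\bigr)\cdots\Gamma_{\lambda^r}\bigl(f^*(\cdots\otimes\alpha_N)\bigr).
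\]

\begin{lemma}\label{linear}
The number $T(V)$ is a linear combination of the fixed-point numbers of $V$, with coefficients independent of $V$.
\end{lemma}

\begin{proof}
Take a bordism between two such manifolds, each with its chosen atlas, and add infinite collars to it. By Lemma \ref{ext}, the product atlases on the collars extend to the whole bordism. The Hilbert resolution of this atlas is an oriented bordism between the two resolutions, with collars. The Pontryagin classes and the classes given by the $\Gamma_\lambda$ extend over it, so the two values of $T$ agree.

In particular, $T(V)$ does not depend on the atlas. Being additive, $T$ is a linear form on $\Omega\otimes\Q$. We conclude by Lemma \ref{bord}.
\end{proof}

\subsection{Universal formulae}

\begin{proposition}\label{univ}
The number \eqref{T} is a polynomial in the characteristic numbers of $(X,a)$, with coefficients independent of $X$.
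\end{proposition}

\begin{proof}
The classes $a_i$ define a map $X\to K$, hence an equivariant map from $V=X^n\times\R$ to $K^n$. Give $V$ the admissible atlas used to define $\xn$. Let $u$ be a smooth invariant function at bounded distance from $t$, with $0$ as a regular value. Then $V_0=u^{-1}(0)$ is a closed manifold of Hilbert type. It inherits an orientation, a normal structure and a map to $K^n$.

Choose a straight atlas on $V_0$, and an equivariant bicollar of $V_0$ in $V$. After a homotopy of the normal structure supported in the bicollar, Lemma \ref{ext} gives a straight atlas on $V$ which is the product atlas near $V_0$ and is unchanged for large $t$. Its resolution has the same upper end as before, with the same cohomology classes on that end. The hypersurface $\Res(V_0)$ is homologous in it to $\xn$. Hence \eqref{T} equals $T(V_0)$.

We now compute the fixed-point numbers of $V_0$. The hypersurface $V_0^H$ of $V^H=X^\pi\times\R$ represents the fundamental class of $X^\pi$. Since the atlas is admissible, $TV^H\simeq\bigoplus_{b\in\pi}\pr_b^*E\oplus\R$ and $E_b\simeq\pr_b^*E$. By the K\"unneth formula, every fixed-point number of $V_0$ is a universal polynomial in the characteristic numbers of $(X,a)$. Lemma \ref{linear} finishes the proof.
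\end{proof}

\begin{lemma}\label{dense}
The vectors of characteristic numbers of pairs $(X,a)$, with $X$ a disjoint union of projective surfaces, are Zariski dense in the space of all vectors. Those for which $X$ is a disjoint union of projective K3 surfaces and abelian surfaces are dense in the subspace where all the numbers involving $c_1$ vanish.
\end{lemma}

\begin{proof}
Both sets are stable under addition, so it is enough to show that they span. Rescaling the $a_i$ splits any linear relation according to the multidegree in the $a_i$.

In multidegree zero we have $c_1^2$ and $c_2$. They are independent on $\mathbb P^2$ and $\mathbb P^1\times\mathbb P^1$, and $c_2\neq0$ on a K3 surface. In any other multidegree there is at most one monomial. Either it is $c_1$ times a monomial of degree two in the $a_i$, and it is nonzero for suitable classes on the product of $\mathbb P^1$ and an elliptic curve. Or it involves only the $a_i$, and it is nonzero for suitable classes on an abelian surface.
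\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Proposition \ref{univ} gives the polynomial, and Lemma \ref{dense} shows that projective surfaces determine it. By Poincar\'e duality, the integrals of double and triple products determine the ring $H^*(\xn,\Q)$. Since $\int_Xc_2=\chi(X)$ is determined by $H^*(X,\Q)$, we obtain (i).

For (ii), recall that Lehn and Sorger \cite{LS} attach to the Frobenius algebra $H^*(X,\Q)$ a Frobenius algebra spanned by symmetrized permutations whose cycles are labelled by cohomology classes. Sending such an element to a fixed multiple of the corresponding class $\qq_\lambda(a_1,\dots,a_\ell)$ defines a linear isomorphism onto $H^*(\xn,\Q)$. In their algebra, the trace of a product is a universal sum of products of integrals of monomials in $c_2$ and the $a_i$. So it is a polynomial in the characteristic numbers.

Their theorem says that the linear isomorphism is multiplicative for projective surfaces with numerically trivial canonical class. By the K\"unneth formula, this also holds for disjoint unions of such surfaces. By Lemma \ref{dense}, their polynomials agree with ours, up to the normalization of the trace, whenever $c_1=0$ rationally. In that case the linear isomorphism respects the traces of double and triple products, so it is a ring isomorphism.
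\end{proof}

\subsection{The commutation relations}

\begin{proof}[End of the proof of Theorem \ref{B}]
For projective surfaces, connected or not, Nakajima's relations \cite{Na} give
\[
\int_{\xn}\qq_\lambda(a_1,\dots,a_\ell)\,\qq_\mu(a'_1,\dots,a'_{\ell'})
=\sum_s\pm\prod_{i=1}^{\ell}(-1)^{\lambda_i-1}\lambda_i\int_Xa_i\,a'_{s(i)} .
\]
Here $s$ runs over the bijections from the parts of $\lambda$ to those of $\mu$ with $\mu_{s(i)}=\lambda_i$, and $\pm$ is the Koszul sign. The right-hand side is a polynomial in the characteristic numbers. By Theorem \ref{C}, the identity holds for every topological almost-complex fourfold when $n\ge2$. It is trivial for $n\le1$.

This identity says that, for $i>0$, the operator $\qq_{-i}(\alpha)$ is the graded derivation of the free algebra $\HH$ which sends the generator $\qq_j(\beta)\cdot1$ to $-i\,\delta_{i,j}\int_X\alpha\beta$. Such derivations graded-commute with each other, and so do the multiplications $\qq_j(\beta)$ for $j>0$. Finally,
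\[
[\qq_{-i}(\alpha),\qq_j(\beta)]=-i\,\delta_{i,j}\Bigl(\int_X\alpha\beta\Bigr)\id\qquad(i,j>0).
\]
These are the required relations, and they exhibit $\HH$ as the Fock space generated by $1$.
\end{proof}

\end{document}
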